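# Non-perturbative analysis of the emergence of higher-rank symmetry and angular moment conservation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-loop renormalization group (RG) study by Li and Ye suggested that the kinetic terms which break higher-rank symmetry in a gas of bosonic lineons are irrelevant in a finite parameter region. We determine the fate of these terms without perturbation theory. In the original two-dimensional model, the running off-diagonal coupling stays between $\mathcal T_0\mathcal T_1/(\mathcal T_0+\mathcal T_1)$ and its bare value $\mathcal T_1$ at every scale, interaction strength, density and temperature. A similar bound holds in every dimension, so the symmetry does not emerge in that model. It does emerge when each component feels a uniform magnetic field along its own axis, with one compact internal coordinate added in two dimensions. For any nonzero field and any bare masses, the angular moment per particle then changes by at most a microscopic length over all times. In two dimensions, and in three dimensions with potential interactions, the running coupling vanishes at least as the square of the frequency. For attractive pair potentials in three dimensions, this field configuration is also necessary, and no other linear moment is conserved.

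## I. Introduction

A symmetry whose parameter depends polynomially on position conserves a moment of the charge density, and thereby restricts how particles move [1,2]. For $d$ components of bosons in $d$ dimensions, with densities $\rho^a$, an important example is the set of angular moments

$$
Q^{ab}=\int d^dx\,(\rho^a x^b-\rho^b x^a). \tag{1}
$$

They generate the higher-rank transformations $\Phi_a\to e^{i\gamma x^b}\Phi_a$, $\Phi_b\to e^{-i\gamma x^a}\Phi_b$. If they are conserved, an isolated boson of component $a$ is a lineon that travels only along the $a$-th axis. Condensing such particles gives a fractonic superfluid [3].

The exact symmetry requires infinite transverse masses, so it is natural to ask whether it can appear only at low energies. Li and Ye [4] added transverse, or "off-diagonal", kinetic terms to the model of Ref. [3]. At one loop they found a region in which these terms flow to zero, and they left the non-perturbative question open. A recent review [5] presents this calculation as a possible mechanism for emergent angular moment conservation.

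Two other mechanisms are known for the dipole moment of a scalar charge. In a tilted lattice, energy conservation bounds the change of the dipole moment [6,7]. In a magnetic field, translation symmetry becomes dipole symmetry in the lowest Landau level [8–11]. The three-dimensional extension in Ref. [9] concerns a divergence-free vector density in a two-form background, which is a different setting from ours.

In this paper, we answer the question of Ref. [4] with three exact results.

1. In the model of Ref. [4], the off-diagonal kinetic terms are never irrelevant. In the regime studied there, their relative renormalization is at most the small ratio of off-diagonal to diagonal coupling. The one-loop region comes from a sign error.
2. The same symmetric point has another family of homogeneous perturbations, with component-dependent magnetic fields. In that family the symmetry emerges with no smallness condition and no projection onto a Landau level.
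3. In three dimensions, with attractive pair potentials, we find exactly which uniform fields work and which linear moments they conserve.

The first result builds on the idea that conserved momentum protects a current, as in the Mazur–Suzuki bound [12] and Leggett's argument for the superfluid fraction [13]. Such protection can fail if the momentum susceptibility diverges [14], and we need an estimate that excludes this in a model without full Galilean invariance. The second result uses the conserved pseudomomentum [15], and its bound on the dynamics is analogous to the tilted-chain bound of Ref. [7].

Section II defines the model. Section III introduces a running coupling, bounds it with and without fields, and gives the phase diagram. Section IV summarizes. Appendix A proves the third result, and Appendix B revisits the one-loop calculation.

## II. Model and symmetry

Set $\hbar=k_B=1$. There are $N_a>0$ bosons of component $a$, with $N=\sum_aN_a$, and $s(i)$ is the component of particle $i$. We study

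$$
H=\frac12\sum_{i,\mu}t_{s(i)\mu}(\pi_i^\mu)^2
+\sum_{a<b}K_{ab}\sum_{i\in a,\,j\in b}(\pi_i^b+\pi_j^a)\,W(x_i-x_j)\,(\pi_i^b+\pi_j^a)+U . \tag{2}
$$

Here $t_{a\mu}>0$ and $K_{ab}\ge0$. The function $W\ge0$ is smooth and short ranged. The potential energy $U$ is any smooth, bounded, translation-invariant real function of the positions that is symmetric in identical particles.

For $\pi_i=p_i$, $U=0$ and $W\to\delta$, Eq. (2) is the model of Ref. [4]. Its second term is then the first-quantized form of $\sum_{a<b}K_{ab}\int|\Phi_a\partial_a\Phi_b+\Phi_b\partial_b\Phi_a|^2$. The function $W$ is an ultraviolet cutoff that preserves the higher-rank symmetry. For $d=2$ we use the notation of Ref. [4]: $t_{11}=t_{22}=\mathcal T_0$, $t_{12}=t_{21}=\mathcal T_1$ and $K_{12}=\mathcal K$.

We also allow uniform fields, which keep the system homogeneous:

$$
\pi_i=p_i-A_{s(i)}(x_i),\qquad [\pi_i^\mu,\pi_i^\nu]=iF^{\mu\nu}_{s(i)},\qquad F_s\ \text{constant}. \tag{3}
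$$

The index $\mu$ covers the $d$ spatial directions. Where stated, it also covers internal coordinates on circles of fixed size, which we call rings.

Collecting all $\pi_i^\mu$ into one vector gives

$$
H=\tfrac12\,\pi^{T}G\,\pi+U,\qquad G=G_0+G_1,\qquad G_1\ge0 . \tag{4}
$$

The constant matrix $G_0$ contains the $t_{a\mu}$. The position-dependent matrix $G_1$ contains the $K$ terms.

A real matrix $\alpha_{a\mu}$ defines a linear moment $X_\alpha=\sum_{i,\mu}\alpha_{s(i)\mu}x_i^\mu$. We also write $\alpha$ for the vector with entries $\alpha_{s(i)\mu}$. Let $H(\alpha)$ be the Hamiltonian with the twist $\pi\to\pi+\alpha$. Then

$$
H(\gamma\alpha)=H+\gamma J_\alpha+\tfrac12\gamma^2\alpha^TG\alpha,\qquad
J_\alpha=\tfrac12(\alpha^TG\pi+\pi^TG\alpha). \tag{5}
$$

In infinite space $J_\alpha=\dot X_\alpha$. On a torus $X_\alpha$ is not defined, but Eq. (5) still is.

Fix a pair $a\neq b$. Let $\lambda_{ab}=-\lambda_{ba}=1$, with all other entries zero, so that $X_\lambda=Q^{ab}$. The $K$ terms are unchanged by this twist, which means $G_1\lambda=0$. Hence

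$$
J_\lambda=t_{ab}\sum_{i\in a}\pi_i^b-t_{ba}\sum_{j\in b}\pi_j^a,\qquad
\lambda^TG\lambda=N_at_{ab}+N_bt_{ba}. \tag{6}
$$

At the symmetric point all off-diagonal $t_{ab}$ vanish, and so does $J_\lambda$.

Finally, let $u$ denote a common displacement $v$ of all particles, $u_i^\mu=v^\mu$. It satisfies

$$
u^TG_0^{-1}u=\sum_\mu M_\mu (v^\mu)^2,\qquad M_\mu=\sum_a N_a/t_{a\mu}, \tag{7}
$$

where $M_\mu$ is the total bare mass in direction $\mu$.

## III. Renormalization group analysis

### A. Scaling and sum rules

Higher-rank transformations shift momenta, so a momentum shell breaks the symmetry by itself. We therefore define the running coupling through a frequency window.

Put the system on a torus, with quantized fluxes, at temperature $T>0$. Choose the boundary twists that minimize the free energy $\mathcal F$, and absorb them into $\pi$. A minimizer exists because $\mathcal F$ is continuous and periodic in the twists. At zero field we will see that periodic boundary conditions are such a choice.

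Let $E_n$ and $w_n$ be the energies and Gibbs weights. For a Hermitian operator $O$, define

$$
\chi(O)=\sum_{E_m\ne E_n}\frac{w_n-w_m}{E_m-E_n}\,|O_{mn}|^2 . \tag{8}
$$

Every term is nonnegative. For a family $H+\gamma O+\frac12\gamma^2O_2$, the second derivative of the free energy is exactly

$$
\mathcal F''(0)=\langle O_2\rangle-\chi(O)-T^{-1}\big(\langle\bar O^2\rangle-\langle\bar O\rangle^2\big),
$$

where $\bar O$ is the part of $O$ that connects equal energies. Therefore

$$
\mathcal F(\gamma)\ge\mathcal F(0)\ \text{ for all }\gamma\quad\Longrightarrow\quad\chi(O)\le\langle O_2\rangle . \tag{9}
$$

Applying this to Eq. (5) shows that the Drude weight [16] of every twist is nonnegative:

$$
D_\alpha=\langle\alpha^TG\alpha\rangle-\chi(J_\alpha)\ge0 . \tag{10}
$$

Up to a factor $\pi/\text{volume}$, the real part of the Kubo conductivity of $Q^{ab}$ is the positive measure

$$
\sigma(\omega)=D_\lambda\,\delta(\omega)+\sum_{E_m\ne E_n}\frac{w_n-w_m}{E_m-E_n}\,|(J_\lambda)_{mn}|^2\,\delta(\omega-E_m+E_n). \tag{11}
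$$

By Eqs. (6) and (10), its total weight is $N_at_{ab}+N_bt_{ba}$. We define the running off-diagonal coupling by the partial sum rule

$$
\mathcal T_{ab}(\Omega)=\frac1{N_a+N_b}\int_{|\omega|\le\Omega}\sigma(\omega)\,d\omega . \tag{12}
$$

When $t_{ab}=t_{ba}$, this equals the bare coupling at $\Omega=\infty$. It vanishes identically at the symmetric point. Under the $z=2$ scaling of Ref. [4], the $t_{ab}$ are dimensionless and $\Omega\propto e^{-2l}$, where $l$ is the RG time.

The same measure tests the conservation law directly. Switch on a perturbation $-fQ^{ab}$ at time $\tau=0$, which on the torus is the twist $f\tau\lambda$. To linear order in $f$, the time integral of the induced current is

$$
\delta Q^{ab}(\tau)=f\int\sigma(\omega)\,\frac{1-\cos\omega\tau}{\omega^2}\,d\omega . \tag{13}
$$

This grows as $\tau^2$ for a ballistic moment and as $\tau$ for a diffusive one. We say that conservation of $Q^{ab}$ *emerges* if $\delta Q^{ab}/(fN)$ is bounded uniformly in time and volume. This is stronger than $\mathcal T_{ab}(\Omega)\to0$.

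The bounds we obtain on Eqs. (12) and (13) do not depend on $T$, $W$ or the volume. They therefore survive the thermodynamic, zero-temperature and contact limits.

### B. Exact correction to $\mathcal T_1$ at zero field

Let $A=0$, with periodic boundary conditions. We use the diamagnetic inequality [17] in the following form. For any smooth real vector field $\zeta$ on configuration space, the heat kernel of

$$
H_\gamma=\tfrac12(p+\gamma\zeta)^TG\,(p+\gamma\zeta)+U \tag{14}
$$

is bounded in absolute value by the heat kernel of $H$. Indeed, in the Feynman–Kac–Itô formula for the diffusion generated by $\frac12\nabla\cdot G\nabla$, the field $\zeta$ only multiplies each path by a phase.

A bosonic trace adds these kernels over permutations with positive signs. If $\zeta$ respects the permutation symmetry, it follows that $\mathcal F(\gamma)\ge\mathcal F(0)$. Taking $\zeta$ constant confirms that periodic boundary conditions minimize $\mathcal F$.

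Now take the position-dependent field

$$
\zeta=\lambda-G^{-1}u . \tag{15}
$$

Since $G\zeta=G\lambda-u$, the expansion of Eq. (14) has

$$
O=J_\lambda-u^Tp,\qquad O_2=\lambda^TG\lambda-2\lambda^Tu+u^TG^{-1}u . \tag{16}
$$

The operator $u^Tp$ is a component of the total momentum. It commutes with $H$, so $\chi(O)=\chi(J_\lambda)$. Also, $G\ge G_0$ implies $G^{-1}\le G_0^{-1}$. Equation (9) then gives

$$
D_\lambda\ \ge\ 2\lambda^Tu-u^TG_0^{-1}u
=2(N_av^b-N_bv^a)-\sum_\mu M_\mu(v^\mu)^2 .
$$

Maximizing over $v$ and using the Cauchy–Schwarz inequality, we find

$$
D_\lambda\ \ge\ \frac{N_a^2}{M_b}+\frac{N_b^2}{M_a}\ \ge\ \frac{(N_a+N_b)^2}{M_a+M_b}. \tag{17}
$$

Combining this with the total weight of $\sigma$ gives our first result. For every dimension, every $K_{ab}\ge0$, every $U$, every temperature and every $\Omega\ge0$,

$$
\boxed{\ \frac{N_a+N_b}{M_a+M_b}\ \le\ \mathcal T_{ab}(\Omega)\ \le\ \frac{N_at_{ab}+N_bt_{ba}}{N_a+N_b}\ } \tag{18}
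$$

For $d=2$ we have $M_1+M_2=N(1/\mathcal T_0+1/\mathcal T_1)$ at any populations. Hence

$$
\frac{\mathcal T_0\mathcal T_1}{\mathcal T_0+\mathcal T_1}\ \le\ \mathcal T_{12}(\Omega)\ \le\ \mathcal T_1 . \tag{19}
$$

In the regime $\mathcal T_1\ll\mathcal T_0$ of Ref. [4], the entire flow changes the coupling by a fraction of at most $\mathcal T_1/\mathcal T_0$. In $d$ dimensions, with equal populations and couplings, the lower bound is $\mathcal T_0\mathcal T_1/[(d-1)\mathcal T_0+\mathcal T_1]$.

The conclusion does not depend on how the running coupling is defined. By Eq. (13), the two-dimensional response obeys, at all times,

$$
\frac{\mathcal T_0}{\mathcal T_0+\mathcal T_1}\ \le\ \frac{\delta Q^{12}(\tau)}{\frac12 fN\mathcal T_1\tau^2}\ \le\ 1 . \tag{20}
$$

The denominator is the response of free bosons. The angular moment is thus ballistic in every phase, whether normal or condensed.

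The narrowness of this window reflects a residual Galilean symmetry. For $d=2$, the $K$ term involves neither $p_i^1$ for $i\in1$ nor $p_j^2$ for $j\in2$. Together with Eq. (6), this gives the exact equation of motion

$$
\frac{d}{d\tau}\Big[\frac{Q^{12}}{\mathcal T_1}+\frac1{\mathcal T_0}\Big(\sum_{j\in2}x_j^2-\sum_{i\in1}x_i^1\Big)\Big]=\sum_i\big(p_i^{2}-p_i^{1}\big), \tag{21}
$$

where superscripts are Cartesian indices. The right side is conserved, so the bracket moves at constant velocity for every interaction.

### C. Exact correction to $\mathcal T_1$ in uniform fields

The obstruction in Sec. III B is the conserved momentum. A magnetic field can instead tie momentum to the angular moment. Suppose that for the pair $(a,b)$ there is a coordinate $c\neq a,b$ and a constant $B\ne0$ such that

$$
F_s^{\mu c}=B\,\lambda_{s\mu}\qquad\text{for all } s,\mu . \tag{22}
$$

Two constructions satisfy this condition for all pairs at once.

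- **Case I ($d=3$, no extra coordinate).** Component $s$ feels the field $\mathbf B_s=B\hat e_s$, so that $F_s^{\mu\nu}=B\epsilon^{s\mu\nu}$. Equation (22) holds for cyclic $(a,b,c)$.
- **Case II (any $d\ge2$).** Add one ring $c$ for each pair $(a,b)$, and set $A_s^c=B\sum_\mu\lambda_{s\mu}x^\mu$. Both $W$ and $U$ may depend on differences of the ring coordinates.

For $d=2$, Case II has one ring, with $A_1^3=Bx^2$ and $A_2^3=-Bx^1$. It is Case I with the third component absent and the third direction compactified.

Case I perturbs the same symmetric point as Ref. [4]. In the gauge $A_s^\mu=\frac B2\sum_\nu\epsilon^{s\nu\mu}x^\nu$, we have $A_a^a=0$ and $A_a^b+A_b^a=0$. The diagonal kinetic terms and the contact $K$ terms are therefore independent of $B$. Only the off-diagonal kinetic terms feel the field.

Let $\Pi=\sum_i\pi_i^c$. It equals $u^T\pi$, where $u$ is now the unit displacement along $c$. It commutes with $G$ and $U$ by translation invariance. Equations (3) and (22) give $[\pi,\Pi]=iB\lambda$, and hence

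$$
e^{i\gamma\Pi}H(\alpha)\,e^{-i\gamma\Pi}=H(\alpha+\gamma B\lambda). \tag{23}
$$

On the torus, the whole many-body spectrum is thus independent of the higher-rank twist, just as it is at the symmetric point. Differentiating Eq. (23) gives

$$
[H,\Pi]=iBJ_\lambda . \tag{24}
$$

*Dynamics in infinite space.* We have $e^{i\gamma Q^{ab}}\pi e^{-i\gamma Q^{ab}}=\pi-\gamma\lambda$, and $Q^{ab}$ commutes with $\Pi$. The unitary group generated by

$$
\tilde Q^{ab}=Q^{ab}+\Pi/B \tag{25}
$$

therefore leaves $\pi$, $G$ and $U$ invariant, so $\tilde Q^{ab}$ is exactly conserved. It is the pseudomomentum along $c$, divided by $B$.

Let $\psi$ be a normalized state with $\|Q^{ab}\psi\|<\infty$ and $\langle H\rangle-\inf U\le\varepsilon N$. For a stable interaction, meaning $\inf U\ge-\text{const}\times N$, every state of finite energy per particle has $\varepsilon$ of order one. The Cauchy–Schwarz inequality, $G_1\ge0$ and energy conservation give

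$$
\|\Pi\psi_\tau\|^2\le(u^TG_0^{-1}u)\,\langle\pi^TG_0\pi\rangle_\tau\le 2M_c\,\varepsilon N .
$$

Since $Q^{ab}(\tau)-Q^{ab}=-[\Pi(\tau)-\Pi]/B$, we obtain

$$
\boxed{\ \frac1N\big\|\big(Q^{ab}(\tau)-Q^{ab}\big)\psi\big\|\ \le\ \ell_0=\frac{2}{|B|}\sqrt{\frac{2\varepsilon M_c}{N}}\quad\text{for all }\tau\ } \tag{26}
$$

This holds in both cases, for all $K_{ab}\ge0$, and arbitrarily far from equilibrium. The length $\ell_0$ does not grow with the particle number or the time. For a cloud of size $L$, the natural scale of $Q^{ab}$ is $NL$, so the conservation law holds with relative error $\ell_0/L$.

*Running coupling.* On the torus, Eq. (24) gives $|(J_\lambda)_{mn}|=|E_m-E_n|\,|\Pi_{mn}|/|B|$. Using also $[\Pi,J_\lambda]=-iB\lambda^TG\lambda$, we find

$$
\chi(J_\lambda)=B^{-2}\big\langle[\Pi,[H,\Pi]]\big\rangle=\langle\lambda^TG\lambda\rangle .
$$

Hence $D_\lambda=0$. The same matrix elements give the sum rule

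$$
\int\frac{\sigma(\omega)}{\omega^2}\,d\omega=\frac{\chi(\Pi)}{B^2}. \tag{27}
$$

It remains to bound $\chi(\Pi)$. Assume that $\pi^c$ does not occur in the $K$ terms. This is always true in Case II, and it is true in Case I when $K_{ab}=0$ for all pairs, with $U$ arbitrary.

The twist $\alpha=G_0^{-1}u$ then satisfies $G_1\alpha=0$. Consequently $J_\alpha=\Pi$ and $\alpha^TG\alpha=M_c$, and Eq. (10) gives $\chi(\Pi)\le M_c$. Substituting into Eqs. (12) and (13) completes our second result:

$$
\boxed{\ \mathcal T_{ab}(\Omega)\le\frac{M_c}{N_a+N_b}\,\frac{\Omega^2}{B^2},\qquad 0\le\frac{\delta Q^{ab}(\tau)}{f}\le\frac{2M_c}{B^2}\ } \tag{28}
$$

The off-diagonal coupling decays at least as $e^{-4l}$. Both the Drude weight and the dc conductivity of the angular moment vanish.

The constant in Eq. (28) is optimal. For free bosons in $d=2$ with ring coupling $t_{13}=t_{23}=t_3$, all the weight lies at $|\omega|=|B|\sqrt{\mathcal T_1t_3}$. The first bound is an equality at that frequency.

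### D. Global phase diagram

For $d=2$, with one ring of coupling $t_3$, we can now describe the whole parameter space. The proof of Eq. (19) is unaffected by the ring. For all $\mathcal T_0,\mathcal T_1,t_3>0$, all $\mathcal K\ge0$, and every $U$, density and temperature, the outcome is as follows.

| Field | Running coupling | Response $\delta Q^{12}/(fN)$ | Higher-rank symmetry |
|---|---|---|---|
| $B=0$ | $\ge\dfrac{\mathcal T_0\mathcal T_1}{\mathcal T_0+\mathcal T_1}$ | $\ge\dfrac{\mathcal T_0\mathcal T_1}{\mathcal T_0+\mathcal T_1}\,\dfrac{\tau^2}{2}$ | does not emerge |
| $B\ne0$ | $\le\dfrac{\Omega^2}{t_3B^2}$ | $\le\dfrac{2}{t_3B^2}$ | emerges |

There is no separatrix in the $(\mathcal T_1,\mathcal K)$ plane. The outcome is decided by $B$, which scales as $Be^{2l}$. The correction $\Pi/B$ in Eq. (25) is therefore irrelevant, and the exact charge $\tilde Q^{ab}$ reduces to the angular moment at long distances. The bare masses may even be isotropic.

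The fields need no tuning either. Take $d=3$ with no $K$ terms, and let $\mathbf B_1,\mathbf B_2,\mathbf B_3$ be any linearly independent fields. In the coordinates defined by $\mathbf x=\sum_ay^a\mathbf B_a$, the field strengths become

$$
F_s^{\mu\nu}=\det(\mathbf B_1,\mathbf B_2,\mathbf B_3)\,\epsilon^{s\mu\nu}.
$$

This is Case I, except that $G_0$ now has non-diagonal positive blocks. The derivation in Sec. III C applies unchanged with $M_c=u^TG_0^{-1}u$. Equations (26) and (28) therefore hold on an *open dense set* of fields, for the angular moments formed in the frame of the fields.

One may still ask whether the fields simply immobilize the particles, or whether other fields would conserve the same moments. Our third result answers both questions. Take $d=3$, no $K$ terms, and arbitrary uniform fields $\mathbf B_a$. Let $U$ be a sum of pair potentials, and let each intercomponent potential be compactly supported, nonpositive and not identically zero. Call $X_\alpha$ *bounded* if $\langle X_\alpha(\tau)\rangle$ stays bounded in every state of finitely many particles with finite energy and finite second moments of position. Then:

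- The three moments $Q^{ab}$ of Eq. (1) are all bounded **if and only if** $\mathbf B_a=B\hat e_a$ with a common $B\ne0$.
- For these fields, $X_\alpha$ is bounded **if and only if** $\alpha$ is antisymmetric.

The "if" parts follow from Eq. (26), and Appendix A proves the converses. It shows that a single boson moves along $\hat e_a$ and a bound pair moves along $\hat e_a+\hat e_b$. Each travels along its total vector charge, as a lineon should [1].

## IV. Summary and outlook

We have settled non-perturbatively whether angular moment conservation emerges in the lineon gas of Ref. [4]. It does not, at any coupling or temperature, and Eq. (19) fixes the infrared coupling to within a fraction $\mathcal T_1/\mathcal T_0$. With component-dependent magnetic fields it does emerge, for arbitrary masses and translation-invariant potentials, with errors that are uniform in time and system size.

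The mechanism relies on ordinary translation symmetry. In the language of Ref. [18], the higher-rank symmetry emanates from it. We have not treated disorder or a lattice, which break that symmetry. For Case I with nonzero $K$ terms, Eqs. (23)–(27) hold, but Eq. (28) needs the additional assumption that $\chi(\Pi)$ is extensive, with $\chi(\Pi)$ replacing $M_c$.

The interactions required are ordinary pair potentials, so state-dependent artificial gauge fields for atoms [19] are a natural setting for experiments. It remains open whether the condensed phase of Case I is the fractonic superfluid of Ref. [3].

## Appendix A: On how the fields affect single-particle and pair motion

We work under the assumptions of the third result in Sec. III D.

*One particle.* The Heisenberg equations $\dot x^\mu=t_{a\mu}\pi^\mu$ and $\dot\pi=F_a\dot x$ are linear, so mean values obey them too. For any $v$ with $F_av=0$, there is thus a state with constant mean velocity $v$. If all $Q^{ab}$ are bounded, every such $v$ must be parallel to $\hat e_a$. This forces $\mathbf B_a=b_a\hat e_a$ with $b_a\neq0$. For these fields, boundedness of $X_\alpha$ requires $\alpha_{aa}=0$.

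*Two particles.* Take one particle each of components 1 and 2, with pair potential $V$. Write their positions as $(x_1,y_1,z_1)$ and $(x_2,y_2,z_2)$. Use the gauge $A_1=(0,-b_1z,0)$, $A_2=(b_2z,0,0)$, and define

$$
R=(x_2,\,y_1),\qquad r=(x_1-x_2,\ y_2-y_1).
$$

Let $P$ and $q$ be the momenta conjugate to $R$ and $r$. The momentum $P$ is conserved. At fixed $P$, the Hamiltonian is $h=h_0+V$, where

$$
\begin{aligned}
2h_0={}&t_{11}q_x^2+t_{22}q_y^2+t_{13}p_{z_1}^2+t_{23}p_{z_2}^2\\
&+t_{12}(P_y-q_y+b_1z_1)^2+t_{21}(P_x-q_x-b_2z_2)^2 .
\end{aligned}\tag{A1}
$$

We construct a moving bound state in three steps.

**Step 1: a bound state exists for every $P$.** At fixed $q$, Eq. (A1) describes two displaced oscillators. Let $\varphi_q(z_1,z_2)>0$ be their normalized ground state, and $E_*$ their zero-point energy. The spectrum of $h_0$ is $[E_*,\infty)$.

Up to constants, $h_0$ controls $q^2$, $p_{z_1}^2$, $p_{z_2}^2$, $z_1^2$ and $z_2^2$. Since $V$ has compact support in $r$, it is relatively form compact. The essential spectrum of $h$ therefore also starts at $E_*$.

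Use the standard logarithmic trial function for two dimensions,

$$
\psi_\delta=\int_{\delta^2<|q|<\delta}\frac{d^2q}{2\pi q^2\ln(1/\delta)}\,e^{iq\cdot r}\varphi_q .
$$

As $\delta\to0$, we have $\langle\psi_\delta|h_0-E_*|\psi_\delta\rangle=O(1/\ln(1/\delta))$. Meanwhile $\psi_\delta\to\varphi_0$ on bounded sets of $r$, so $\langle\psi_\delta|V|\psi_\delta\rangle\to\int V\varphi_0^2<0$. The bottom of the spectrum of $h$ is thus an isolated eigenvalue $E<E_*$.

**Step 2: the band is not flat.** Shifting both $z_1$ and $z_2$ by $z_0$ leaves $V$ unchanged and is equivalent to $P\to P+z_0(-b_2,b_1)$. Hence $E$ depends only on $\kappa=b_1P_x+b_2P_y$.

The four commuting operators $q_x$, $q_y$ and the two brackets in Eq. (A1) satisfy

$$
b_1q_x+b_2q_y+b_2(P_y-q_y+b_1z_1)+b_1(P_x-q_x-b_2z_2)=\kappa+b_1b_2(z_1-z_2).
$$

By the Cauchy–Schwarz inequality, $h_0\ge C[\kappa+b_1b_2(z_1-z_2)]^2$, with $C>0$ independent of $P$. On the support of $V$, the difference $z_1-z_2$ is bounded. For any $\eta\in(0,1)$ and large enough $|\kappa|$, we therefore have $\eta h_0+V\ge0$, and so $E\ge(1-\eta)E_*$. Thus $E(\kappa)\to E_*$ as $|\kappa|\to\infty$. Since $E<E_*$ everywhere, $E$ is not constant.

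**Step 3: the pair drifts.** By analytic perturbation theory [20], there is an interval of $\kappa$ on which $E$ and an eigenvector are analytic and $E'\ne0$. Form a smooth wave packet in this band, supported in that interval.

The means of $r$, $z_1$ and $z_2$ are finite, because isolated bound states decay exponentially [21]. They are independent of time, because the state is stationary at each $P$. The Hellmann–Feynman theorem gives $\langle\dot R\rangle=\overline{E'}\,(b_1,b_2)$, where the packet average $\overline{E'}$ is nonzero. It follows that

$$
\frac{d}{d\tau}\langle X_\alpha\rangle=\overline{E'}\,\big[(\alpha_{11}+\alpha_{21})\,b_1+(\alpha_{12}+\alpha_{22})\,b_2\big]. \tag{A2}
$$

For $Q^{12}$ the bracket is $b_2-b_1$, so boundedness forces $b_1=b_2$. Given this and $\alpha_{11}=\alpha_{22}=0$, boundedness of $X_\alpha$ forces $\alpha_{12}+\alpha_{21}=0$. Repeating the argument for the other two pairs proves both converses.

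## Appendix B: Details of the one-loop sign

The free action of Ref. [4] is $S_0=\sum(-i\omega_n+\xi)\phi^*\phi$, with weight $e^{-S}$. Its propagator is $\langle\phi^*\phi\rangle=(-i\omega_n+\xi)^{-1}$. The Matsubara sum then gives the positive Bose occupation $f_B(\xi)$.

The Feynman rules in Sec. III A of Ref. [4] use $(i\omega_n-\xi)^{-1}$ instead. This assigns the fast modes the negative occupation $-f_B(\xi)$.

To see the effect, average the vertex $\mathcal K(p_{1,y}+p_{2,x})^2$ over a shell of component-2 particles with density $\delta n=\int_>\frac{d^2k}{(2\pi)^2}f_B>0$. The cross term is odd and vanishes. The energy of a component-1 particle gains $\mathcal K\,\delta n\,p_{1,y}^2$ plus a constant, so

$$
\delta\mathcal T_1=+2\mathcal K\,\delta n . \tag{B1}
$$

For $\mathcal K>0$, the momentum-shell coupling therefore increases at one loop. It differs from the coupling in Eq. (12) because the shell itself breaks the symmetry. Neither coupling flows to zero.

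## References

[1] M. Pretko, Phys. Rev. B **95**, 115139 (2017); Phys. Rev. B **98**, 115134 (2018).

[2] A. Gromov, Phys. Rev. X **9**, 031035 (2019).

[3] S. A. Chen, J.-K. Yuan, and P. Ye, *Fractonic superfluids (II): condensing subdimensional particles*, arXiv:2010.03261.

[4] H. Li and P. Ye, *Renormalization group analysis on emergence of higher rank symmetry and higher moment conservation*, arXiv:2104.03237.

[5] P. Ye, *Effective field theories of topological order and fracton order in higher dimensions*, arXiv:2612.32868, Sec. IV D.

[6] E. Guardado-Sanchez *et al.*, Phys. Rev. X **10**, 011042 (2020).

[7] S. Nandy *et al.*, *Emergent dipole moment conservation and subdiffusion in tilted chains*, arXiv:2310.01862.

[8] A. Gromov, A. Lucas, and R. M. Nandkishore, Phys. Rev. Research **2**, 033124 (2020).

[9] Y.-H. Du, U. Mehta, D. X. Nguyen, and D. T. Son, *Volume-preserving diffeomorphism as nonabelian higher-rank gauge symmetry*, arXiv:2103.09826.

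[10] L. Spodyneiko, *A note on GMP algebra, dipole symmetry, and Hohenberg-Mermin-Wagner theorem in the lowest Landau level*, arXiv:2304.09927.

[11] C. Zerba, A. Seidel, F. Pollmann, and M. Knap, *Emergent fracton hydrodynamics of ultracold atoms in partially filled Landau levels*, arXiv:2410.07326.

[12] P. Mazur, Physica **43**, 533 (1969); M. Suzuki, Physica **51**, 277 (1971).

[13] A. J. Leggett, J. Stat. Phys. **93**, 927 (1998).

[14] D. V. Else and T. Senthil, *Critical drag as a mechanism for resistivity*, arXiv:2106.15623.

[15] J. E. Avron, I. W. Herbst, and B. Simon, Ann. Phys. (N.Y.) **114**, 431 (1978).

[16] W. Kohn, Phys. Rev. **133**, A171 (1964).

[17] B. Simon, Phys. Rev. Lett. **36**, 1083 (1976); H. Hess, R. Schrader, and D. A. Uhlenbrock, Duke Math. J. **44**, 893 (1977).

[18] M. Cheng and N. Seiberg, SciPost Phys. **15**, 051 (2023).

[19] J. Dalibard, F. Gerbier, G. Juzeliūnas, and P. Öhberg, Rev. Mod. Phys. **83**, 1523 (2011).

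[20] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. VII.

[21] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
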